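\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,enumerate}
\usepackage[linktocpage=true,colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\tint}{{\textstyle\int}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lax equations for classical affine $\mc W$-algebras]
{A short proof of the integrability of classical affine
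\texorpdfstring{$\mc W$}{W}-algebras for classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Sole, Kac and Valeri that,
for every nilpotent element $f$ of a classical Lie algebra $\mf g$,
the classical affine $\mc W$-algebra $\mc W(\mf g,f)$ has an integrable
Hamiltonian hierarchy of Lax equations.
The proof rests on a closed formula for the gradients of the Hamiltonians.
It uses neither the generalized Adler identity nor any classification of
nilpotent elements.
The same formula gives the Lenard-Magri recursion.
We also show that infinitely many of the flows are linearly independent.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In \cite{DSKV18} De Sole, Kac and Valeri attached a hierarchy of Lax equations
to each classical affine $\mc W$-algebra $\mc W(\mf g,f)$, where $\mf g$ is one of
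$\mf{gl}_N$, $\mf{sl}_N$, $\mf{so}_N$, $\mf{sp}_N$ and $f\in\mf g$ is any
nilpotent element. Their Lax operator is the generalized quasideterminant
$$
L=(JA^{-1}I)^{-1}\,,
$$
where $A=\partial+q$ is the first order operator of the Drinfeld-Sokolov reduction,
and the constant matrices $I,J$ select a corner of $A^{-1}$.
Their main theorem says that the coefficients of $L$ lie in $\mc W(\mf g,f)$,
that the functionals
$$
\tint h_{n,B}=-\frac Kn\tint\tr\Res B^n\,,\qquad\text{where } B^K=L\,,
$$
are in involution, and that the corresponding Hamiltonian equations read
\begin{equation}\label{eq:intro1}
\frac{dL}{dt_{n,B}}=[P_+,L]\,.
\end{equation}
Here $P$ is $B^n$ for $\mf{gl}_N$ and $\mf{sl}_N$, and is the skewadjoint part of
$B^n$ for $\mf{so}_N$ and $\mf{sp}_N$.

The subject goes back to the fractional powers of Gelfand and Dickey \cite{GD76}
and to the work of Drinfeld and Sokolov \cite{DS85} on principal nilpotent elements.
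For $\mf{gl}_N$, the Jordan types $(p,\dots,p)$ and $(p,\dots,p,1,\dots,1)$ were
treated in \cite{FHM93} and \cite{FM97}, and arbitrary ones in \cite{DSKV16b},
by the method of \cite{DSKV16c}.

We know of two proofs of integrability that cover all classical Lie algebras.
The one in \cite{DSKV18} goes through the generalized Adler identity, a five-term
formula for the $\lambda$-bracket $\{L(z)_\lambda L(w)\}$ of two symbols.
One verifies this identity for the unreduced operator in each type, shows that it
survives inversion and the passage to a corner, and then derives the involution and
\eqref{eq:intro1} by computing residues in $z$ and $w$.
The later proof of De Sole, Jibladze, Kac and Valeri \cite{DSJKV20} extends the
Drinfeld-Sokolov construction, and relies on the classification of cyclic and
quasi-cyclic elements. It gives bi-Hamiltonian hierarchies and reaches most of the
exceptional cases, but it does not deal with the operator $L$.

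In the present paper we obtain \eqref{eq:intro1} directly, without computing any
$\lambda$-bracket between coefficients of $L$.
The flow of a functional $\tint h$ acts on $A$ as an infinitesimal gauge
transformation, $\frac{dA}{dt}=[A,\nabla h]$.
Cyclicity of the trace shows that, up to terms which do not move $L$,
the gradient $\nabla h_{n,B}$ equals $-R$, where
\begin{equation}\label{eq:intro2}
R=\Res\big(A^{-1}I\,LP\,JA^{-1}\big)\,.
\end{equation}
The gauge transformation by $R$ changes $M=L^{-1}$ by $JA^{-1}RI-JRA^{-1}I$.
Because $A$ has order one, these two terms are
$$
MP_+-(MP)_+\qquad\text{and}\qquad P_+M-(PM)_+\,.
$$
Their difference is $[M,P_+]$, and this is \eqref{eq:intro1}.
The involution follows at once, since a Lax equation conserves the traces of
all powers of all roots of $L$.

Sections \ref{sec:prelim} and \ref{sec:W} collect standard facts.
In Section \ref{sec:L} we define $L$, and in Section \ref{sec:main} we state the main
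result, Theorem \ref{thm:main}, and carry out the argument above.
This recovers \cite[Thm.~4.2 and Cor.~6.6]{DSKV18} with no additional hypotheses.
In Section \ref{sec:indep} we prove that, for a suitable choice of $I$, $J$ and $B$,
infinitely many of the flows are linearly independent, a point not addressed in general in
\cite{DSKV18}.
In Section \ref{sec:bi} we deduce from \eqref{eq:intro2} the bi-Hamiltonian
statement \cite[Cor.~7.5]{DSKV18}.
The theory of generalized Adler type operators over an arbitrary Poisson vertex
algebra, and of their products, is a further contribution of \cite{DSKV18},
which we neither use nor reprove.

The operator $L$, and the reason why its coefficients lie in the $\mc W$-algebra,
are taken from \cite{DSKV16b,DSKV18}.
The description of the $\mc W$-algebra and of its flows by gauge transformations
is due to Drinfeld and Sokolov, see also \cite{DSKV13}.
The trace calculus is that of Adler, Gelfand and Dickey \cite{Adl79,Dic03},
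where identities such as \eqref{eq:order1} below are a familiar tool.
Closest in spirit to our argument are \cite{DS85,FHM93,FM97}, in which, for the
special nilpotent elements mentioned above, the map $A\mapsto L$ is shown to carry the
reduced bracket to the Gelfand-Dickey bracket.
What we add is formula \eqref{eq:intro2}, which needs no choice of gauge
and no normal form of $f$, and its use in Lemma \ref{lem:R}.

All vector spaces are over a field $\mb F$ of characteristic zero,
which need not be algebraically closed.

\section{Preliminaries on pseudodifferential operators and
\texorpdfstring{$\lambda$}{lambda}-brackets}\label{sec:prelim}

\subsection{Residues and traces}

Let $\mc A$ be a commutative differential algebra with derivation $\partial$,
and write $\tint a$ for the class of $a$ in $\mc A/\partial\mc A$.
By an \emph{operator} over $\mc A$ we mean a pseudodifferential operator
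$X=\sum_{k\leq m}X_k\partial^k$ with $X_k\in\mc A\otimes\Hom(E,E')$,
for some finite-dimensional spaces $E,E'$. We put
$$
X_+=\sum_{k\geq0}X_k\partial^k\,,\qquad X_-=X-X_+\,,\qquad \Res X=X_{-1}\,,
$$
and $\Tr X=\tint\tr\Res X$ if $E=E'$.
The map $\Res$ commutes with left and right multiplication by matrices with
entries in $\mc A$.
The residue of a commutator of scalar operators lies in $\partial\mc A$ \cite{Adl79},
so that $\Tr(XY)=\Tr(YX)$.

If $A=\partial+q$, where $q$ is a square matrix with entries in $\mc A$, then
\begin{equation}\label{eq:order1}
(AX)_+=AX_++\Res X\,,\qquad (XA)_+=X_+A+\Res X\,,
\end{equation}
because $(AX_-)_+=\Res X=(X_-A)_+$. We also have $\Res[A,X]=[A,\Res X]$.

Suppose that the spaces involved have non-degenerate symmetric or skewsymmetric
forms. The adjoint of a linear map $a$ is defined by
$\langle av|w\rangle=\langle v|a^\dagger w\rangle$, and that of an operator by
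$X^*=\sum_k(-\partial)^k\circ X_k^\dagger$
(this is written $X^{*\dagger}$ in \cite{DSKV18}). Then
\begin{equation}\label{eq:adj}
(XY)^*=Y^*X^*\,,\qquad (X^*)_+=(X_+)^*\,,\qquad \Res X^*=-(\Res X)^\dagger\,.
\end{equation}

A derivation $\theta$ of $\mc A$ is \emph{evolutionary} if it commutes with
$\partial$. It then acts coefficientwise as a derivation on operators.
Let $L$ be an invertible operator over $\mc A$, and let $B$ be a \emph{root} of $L$,
that is, an invertible operator over $\mc A$ with $B^K=L$ for some integer $K\neq0$. Set
\begin{equation}\label{eq:hn}
h_{n,B}=-\frac Kn\tr\Res B^n\quad(n\in\mb Z\setminus\{0\})\,,\qquad h_{0,B}=0\,.
\end{equation}

\begin{lemma}\label{lem:var}
For every evolutionary derivation $\theta$ of $\mc A$ and every $n\neq0$,
\begin{equation}\label{eq:var}
\tint\theta(h_{n,B})=-\Tr\big(B^{n-K}\theta(L)\big)\,.
\end{equation}
In particular, $\tint\theta(h_{n,B})=0$ if $\theta(L)=[Q,L]$ for some operator $Q$
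over $\mc A$.
\end{lemma}
\begin{proof}
The Leibniz rule and cyclicity give
$\Tr(B^j\theta(B^m))=m\Tr(B^{j+m-1}\theta(B))$ for all $j,m\in\mb Z$.
Hence both sides of \eqref{eq:var} equal $-K\Tr(B^{n-1}\theta(B))$.
Finally, $\Tr(B^{n-K}[Q,L])=\Tr(Q[L,B^{n-K}])=0$.
\end{proof}

\subsection{Poisson vertex algebras}

We follow \cite[Sec.~1]{BDSK09}.
A Poisson vertex algebra (PVA) is a differential algebra $\mc A$ with a bilinear map
$\{\cdot\,_\lambda\,\cdot\}:\mc A\times\mc A\to\mc A[\lambda]$ such that
$\{a_\lambda\,\cdot\}$ is a derivation,
$\{a_\lambda\partial b\}=(\lambda+\partial)\{a_\lambda b\}$,
$\{b_\lambda a\}=-\{a_{-\lambda-\partial}b\}$ (with $\partial$ acting on the
coefficients), and the Jacobi identity holds.
The \emph{flow} of a functional $\tint h$ is the evolutionary derivation
$\{\tint h,w\}=\{h_\lambda w\}|_{\lambda=0}$.
Two functionals are \emph{in involution} if
$\{\tint h,\tint g\}:=\tint\{\tint h,g\}$ vanishes, and then their flows commute.

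Let $\mc A$ be the algebra of differential polynomials in variables
$u_1,\dots,u_m$, $m\geq1$, and let
$\frac{\delta h}{\delta u_i}=\sum_k(-\partial)^k\frac{\partial h}{\partial u_i^{(k)}}$.
An evolutionary derivation $\theta$ is determined by the elements $\theta(u_i)$,
which may be arbitrary. For any such $\theta$ and any PVA structure on $\mc A$ we have
\begin{equation}\label{eq:master}
\tint\theta(h)=\sum_i\tint\frac{\delta h}{\delta u_i}\,\theta(u_i)\,,\qquad
\{\tint h,w\}=\sum_i\{{u_i}_\partial w\}_\to\frac{\delta h}{\delta u_i}\,,
\end{equation}
where $\{a_\partial w\}_\to y=\sum_kc_k\partial^ky$ if
$\{a_\lambda w\}=\sum_kc_k\lambda^k$.
The first formula is integration by parts, and the second is the Master Formula of
\cite{BDSK09} at $\lambda=0$.
We also use three elementary facts about $\mc A$.
The kernel of $\partial$ is $\mb F$.
A differential operator which kills $\mc A$ is zero
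(apply it to $u_1^{(k)}$ with $k$ large).
If $\tint ay=0$ for all $y$, then $a=0$
(take $y=(u_1^{(k)})^2$ with $k$ large, and note that a total derivative is affine
in its variables of highest order).

\section{Classical affine \texorpdfstring{$\mc W$}{W}-algebras and gauge
transformations}\label{sec:W}

\subsection{Definition of the \texorpdfstring{$\mc W$}{W}-algebra}

Let $V$ be a vector space of dimension $N$, and let $\mf g\subset\End V$ be a non-zero
reductive Lie algebra on which the form $(a|b)=\tr(ab)$ is non-degenerate.
Include the nilpotent element $f$ in an $\mf{sl}_2$-triple $\{f,2x,e\}\subset\mf g$,
with $x=e=0$ if $f=0$.
Denote by $\mf g_k$ the eigenspaces of $\ad x$, so that $f\in\mf g_{-1}$,
and by $d$ the largest eigenvalue. Fix $s\in\mf g_d$ and $\epsilon\in\mb F$.

The algebra $\mc V(\mf g)=S(\mb F[\partial]\mf g)$ is a PVA, with
$$
\{a_\lambda b\}_\epsilon=[a,b]+(a|b)\lambda+\epsilon(s|[a,b])\,,\qquad a,b\in\mf g\,.
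$$
Let $\mc V=S(\mb F[\partial]\mf g_{\leq\frac12})$, and let
$\rho:\mc V(\mf g)\to\mc V$ be the homomorphism of differential algebras which is the
identity on $\mc V$ and sends $a\in\mf g_{\geq1}$ to $(f|a)$.
The classical affine $\mc W$-algebra is
$$
\mc W=\mc W(\mf g,f)=\big\{w\in\mc V\,\big|\,\rho\{a_\lambda w\}_\epsilon=0
\text{ for all }a\in\mf g_{\geq\frac12}\big\}\,.
$$
This subalgebra does not depend on $\epsilon$, since $[s,\mf g_{\geq\frac12}]=0$,
and it is a PVA for the bracket $\rho\{v_\lambda w\}_\epsilon$ \cite[Lem.~3.2]{DSKV13}.
Flows and brackets of functionals on $\mc W$ always refer to this structure.
The usual one is obtained for $\epsilon=0$.

\subsection{Gauge transformations}

Let $\{u_i\}$ be a basis of $\mf g_{\leq\frac12}$ consisting of eigenvectors of
$\ad x$, and let $\{u^i\}$ be the dual basis of $\mf g_{\geq-\frac12}$.
We identify $a\in\End V$ with $1\otimes a\in\mc V\otimes\End V$, extend
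$(\cdot\,|\,\cdot)$ by $\mc V$-linearity, and put
$$
A=\partial+q\,,\qquad q=f+\epsilon s+\sum_iu_i\otimes u^i\,,\qquad
\nabla h=\sum_i\frac{\delta h}{\delta u_i}\otimes u_i\quad(h\in\mc V)\,.
$$
Thus $(q|b)=\rho(b)+\epsilon(s|b)$ for $b\in\mf g$.
The map $\theta\mapsto\theta(A)=\sum_i\theta(u_i)\otimes u^i$ is a bijection from the
evolutionary derivations of $\mc V$ to $\mc V\otimes\mf g_{\geq-\frac12}$,
and by \eqref{eq:master}
\begin{equation}\label{eq:grad}
\tint\theta(h)=\tint(\nabla h|\theta(A))\,.
\end{equation}
For $Y\in\mc V\otimes\mf g$, let $\theta_Y$ be the evolutionary derivation of $\mc V$
given by $\theta_Y(b)=([A,Y]|b)$ for $b\in\mf g_{\leq\frac12}$.
In other words, $\theta_Y(A)$ is the component of $[A,Y]\in\mc V\otimes\mf g$ in
$\mc V\otimes\mf g_{\geq-\frac12}$.

\begin{lemma}\label{lem:gauge}
\begin{enumerate}[(a)]
\item
If $Y\in\mc V\otimes\mf g_{\geq\frac12}$, then $\theta_Y(A)=[A,Y]$.
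The common kernel of these derivations $\theta_Y$ is $\mc W$.
\item
If $h\in\mc W$, then $\theta_{\nabla h}(A)=[A,\nabla h]$,
and the flow of $\tint h$ is the restriction of $\theta_{\nabla h}$ to $\mc W$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a,b\in\mf g$ and $y\in\mc V$ we have
\begin{equation}\label{eq:gen}
\rho\{a_\partial b\}_{\epsilon\to}\,y=(q|[a,b])\,y+(a|b)\,\partial y=([A,y\otimes a]|b)\,.
\end{equation}
By the PVA axioms, $w\mapsto\rho\{a_\partial w\}_{\epsilon\to}\,y$ is an evolutionary
derivation of $\mc V$, and by \eqref{eq:gen} it is $\theta_{y\otimes a}$.
Hence $\rho\{a_\lambda w\}_\epsilon=0$ if and only if $\theta_{y\otimes a}(w)=0$ for all $y$.
Moreover, $[A,Y]\in\mc V\otimes\mf g_{\geq-\frac12}$ for
$Y\in\mc V\otimes\mf g_{\geq\frac12}$, since $q\in\mc V\otimes\mf g_{\geq-1}$.
This gives (a).

Now apply $\rho$ to the second formula in \eqref{eq:master}.
We find that $\rho\{h_\lambda w\}_\epsilon|_{\lambda=0}$ equals $\theta_{\nabla h}(w)$
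for $w\in\mc V$, and equals $([A,\nabla h]|b)$ for $w=b\in\mf g_{\geq1}$.
If $h\in\mc W$, the latter vanishes by skewsymmetry.
So $[A,\nabla h]\in\mc V\otimes\mf g_{\geq-\frac12}$, which gives (b).
\end{proof}

\section{The Lax operator \texorpdfstring{$L$}{L}}\label{sec:L}

Let $V=\bigoplus_kV[k]$ be the decomposition into eigenspaces of $x$, and let
$\frac D2$ be the largest eigenvalue.
Then $f^D$ maps $V[\frac D2]$ isomorphically onto $V[-\frac D2]$ and kills the other
eigenspaces. Choose a non-zero $T\in\End V$ such that
\begin{equation}\label{eq:T}
[x,T]=DT\qquad\text{and}\qquad V=\Ker T\oplus f^D(\im T)\,.
\end{equation}
Put $U=\im T$ and write $T=IJ$, where $I:U\to V$ is the inclusion and $J:V\to U$ is
given by $T$. The first condition in \eqref{eq:T} implies that $U\subset V[\frac D2]$
and that $J$ kills $V[k]$ for $k>-\frac D2$. The second implies that $Jf^DI\in\End U$ is
invertible.

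\begin{theorem}\label{thm:L}
The operator $M=JA^{-1}I$ is invertible, of order $-D-1$.
The coefficients of $M$ and of $L=M^{-1}$ lie in $\mc W\otimes\End U$.
\end{theorem}
\begin{proof}
Expand $A^{-1}=\sum_{\ell\geq0}\partial^{-1}(-q\partial^{-1})^\ell$.
The summand $f$ of $q$ lowers the eigenvalue of $x$ by $1$,
and the other summands lower it by at most $\frac12$. Therefore
\begin{equation}\label{eq:lead}
M=J(-f)^DI\,\partial^{-D-1}+\text{terms of lower order}\,,
\end{equation}
and $M$ is invertible.
Next, let $\theta$ be an evolutionary derivation and $Y\in\mc V\otimes\End V$.
Since $\theta(A^{-1})=-A^{-1}\theta(A)A^{-1}$,
\begin{equation}\label{eq:mu}
\theta(A)=[A,Y]\quad\text{implies}\quad\theta(M)=\mu(Y):=JA^{-1}YI-JYA^{-1}I\,.
\end{equation}
If $Y\in\mc V\otimes\mf g_{\geq\frac12}$, then $YI=0$ and $JY=0$, so $\mu(Y)=0$.
Thus $\theta_Y$ kills $M$, hence also $L$, and Lemma \ref{lem:gauge}(a) applies.
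\end{proof}

\begin{remark}
One can also write $L$ in terms of generators of $\mc W$, although we shall not need this.
Suppose that $u_1,\dots,u_r$ form a basis of the centralizer $\mf g^f$.
By \cite[Cor.~4.1]{DSKV16a} and \cite[Rem.~3.4]{DSKV16b}, the homomorphism
$\mc V\to S(\mb F[\partial]\mf g^f)$ which sets the remaining $u_i$ equal to zero
restricts to an isomorphism on $\mc W$.
Let $w_i\in\mc W$ be the preimage of $u_i$, $i\leq r$.
The substitution $u_i\mapsto w_i$ for $i\leq r$, $u_i\mapsto0$ for $i>r$,
is then the identity on $\mc W$. So it fixes $L$, and
$$
L=\Big(J\big(\partial+f+\epsilon s+\sum_{i\leq r}w_i\otimes u^i\big)^{-1}I\Big)^{-1}\,.
$$
\end{remark}

\section{Integrable hierarchies for classical Lie algebras}\label{sec:main}

\subsection{The main theorem}

From now on we are in one of the following cases.
\begin{description}
\item[Case 1] $\mf g=\mf{gl}_N=\End V$.
\item[Case 2] $\mf g=\mf{sl}_N$.
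\item[Case 3] $\mf g=\{a\in\End V\mid a^\dagger=-a\}$ is $\mf{so}_N$ or $\mf{sp}_N$,
for a non-degenerate symmetric or skewsymmetric form $\langle\cdot\,|\,\cdot\rangle$
on $V$, and $T^\dagger=\eta T$ with $\eta=\pm1$.
\end{description}
In Case 3, $\Ker T$ is the orthogonal complement of $\im T$, so
$\langle Tv|Tw\rangle_U=\langle v|Tw\rangle$ defines a non-degenerate symmetric or
skewsymmetric form on $U$. For this form $J^\dagger=I$ and $I^\dagger=\eta J$.
Since $A^*=-A$, we get
\begin{equation}\label{eq:Lstar}
M^*=-\eta M\,,\qquad L^*=-\eta L\,.
\end{equation}

For a root $B$ of $L$ over $\mc W$ and $n\in\mb Z$, define $h_{n,B}\in\mc W$ by
\eqref{eq:hn}, and put
$$
P_{n,B}=B^n\ \text{ in Cases 1 and 2}\,,\qquad
P_{n,B}=\tfrac12\big(B^n-(B^n)^*\big)\ \text{ in Case 3}\,.
$$
By \eqref{eq:Lstar}, the adjoint of an operator commuting with $L$ commutes with $L$.
Hence $P_{n,B}$ commutes with $L$ in all cases.

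\begin{theorem}\label{thm:main}
Let $\mf g$ and $T$ be as above, and let $f\in\mf g$ be any nilpotent element.
\begin{enumerate}[(a)]
\item
For every root $B$ of $L$ and every $n\in\mb Z$, the flow of $\tint h_{n,B}$ on
$\mc W$ satisfies the Lax equation
$$
\frac{dL}{dt_{n,B}}=\{\tint h_{n,B},L\}=[(P_{n,B})_+,L]\,.
$$
\item
For all roots $B,C$ of $L$ and all $m,n\in\mb Z$ we have
$\{\tint h_{m,C},\tint h_{n,B}\}=0$.
So these flows commute, and each of them conserves all the $\tint h_{n,B}$.
\item
Let $\epsilon=0$ and $f\neq0$. One can choose $T$ and $B$ so that the flows of the
$\tint h_{n,B}$, $n\geq1$, span an infinite-dimensional space.
The same is then true of the functionals themselves.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are derived below from two lemmas.
Part (c), and its analogue for $f=0$, are proved in Section \ref{sec:indep}.

\subsection{Proof of the Lax equation and of the involution}

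For an operator $P$ over $\mc V$ which commutes with $L$, define
$$
R(P)=\Res\big(A^{-1}I\,LP\,JA^{-1}\big)\in\mc V\otimes\End V\,.
$$
From $JA^{-1}I=L^{-1}$ and from $\Res[A,X]=[A,\Res X]$ we obtain
\begin{gather}
R(P)I=\Res(A^{-1}IP)\,,\qquad JR(P)=\Res(PJA^{-1})\,,\label{eq:RI}\\
[A,R(P)]=\Res\big(ILPJA^{-1}-A^{-1}ILPJ\big)\,.\label{eq:AR}
\end{gather}

\begin{lemma}\label{lem:R}
Let $P$ commute with $L$, and let $\mu$ be as in \eqref{eq:mu}. Then
\begin{enumerate}[(a)]
\item $\mu(R(P))=[M,P_+]$;
\item $\tr R(P)\in\mb F$;
\item $R(P)^\dagger=R(P^*)$ in Case 3.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $R=R(P)$. Apply the first identity in \eqref{eq:order1} to $X=A^{-1}IP$ and the
second to $X=PJA^{-1}$. In view of \eqref{eq:RI}, the results are
$$
RI=IP_+-A\,(A^{-1}IP)_+\,,\qquad JR=P_+J-(PJA^{-1})_+\,A\,.
$$
Multiply the first by $JA^{-1}$ on the left and the second by $A^{-1}I$ on the right:
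$$
JA^{-1}RI=MP_+-(MP)_+\,,\qquad JRA^{-1}I=P_+M-(PM)_+\,.
$$
Since $MP=PM$, subtracting gives (a).

Take the trace of \eqref{eq:AR}. The constant matrices $I$ and $J$ can be moved
cyclically under $\tr\Res$, so $\partial\tr R=\tr\Res(LPM-MLP)=0$. This proves (b).

In Case 3, \eqref{eq:Lstar} gives
$(A^{-1}ILPJA^{-1})^*=-A^{-1}ILP^*JA^{-1}$.
Taking residues and using \eqref{eq:adj}, we get (c).
\end{proof}

\begin{lemma}\label{lem:grad}
For $n\neq0$ there are $c\in\mb F$ and $Y\in\mc V\otimes\mf g_{\geq1}$ such that
$$
\nabla h_{n,B}=-R(P_{n,B})+c+Y\,.
$$
\end{lemma}
\begin{proof}
For any evolutionary derivation $\theta$ of $\mc V$ we have
$\theta(L)=LJA^{-1}\theta(A)A^{-1}IL$. By \eqref{eq:var} and cyclicity,
$$
\tint\theta(h_{n,B})=-\Tr\big(A^{-1}ILB^nJA^{-1}\,\theta(A)\big)
=-\tint\big(\pi R(B^n)\,\big|\,\theta(A)\big)\,,
$$
where $\pi:\End V\to\mf g$ is the orthogonal projection.
Compare this with \eqref{eq:grad}. As $\theta(A)$ is an arbitrary element of
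$\mc V\otimes\mf g_{\geq-\frac12}$, the element $\nabla h_{n,B}+\pi R(B^n)$ of
$\mc V\otimes\mf g$ is orthogonal to $\mf g_{\geq-\frac12}$,
that is, it lies in $\mc V\otimes\mf g_{\geq1}$.
In the three cases $\pi(a)$ equals $a$, $a-\frac1N\tr a$ and $\frac12(a-a^\dagger)$
respectively. So Lemma \ref{lem:R}(b),(c) shows that
$\pi R(B^n)=R(P_{n,B})-c$ with $c\in\mb F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a),(b)]
For $n=0$ both sides of the Lax equation vanish, so let $n\neq0$ and $P=P_{n,B}$.
The map $\mu$ kills $\mb F$ and $\mc V\otimes\mf g_{\geq1}$.
Hence Lemma \ref{lem:gauge}(b), equation \eqref{eq:mu}, Lemma \ref{lem:grad}
and Lemma \ref{lem:R}(a) give
$$
\{\tint h_{n,B},M\}=\mu(\nabla h_{n,B})=-\mu(R(P))=[P_+,M]\,.
$$
Since $L=M^{-1}$, this is (a).
Part (b) now follows from the last statement of Lemma \ref{lem:var},
applied over $\mc A=\mc W$ to the derivation $\{\tint h_{m,C},\,\cdot\,\}$.
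\end{proof}

\section{Linear independence of the flows}\label{sec:indep}

In this section $\epsilon=0$ and $p=D+1$.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Since $f\neq0$, we have $p\geq2$. Let $T$ be the unique endomorphism with $[x,T]=DT$ and
$(-f)^DT(-f)^D=(-f)^D$. It inverts $(-f)^D:V[\frac D2]\to V[-\frac D2]$,
so it satisfies \eqref{eq:T}, with $U=V[\frac D2]$.
In Case 3, $(-1)^DT^\dagger$ satisfies the same two equations,
whence $T^\dagger=(-1)^DT$.
By \eqref{eq:lead}, $L$ is monic of order $p$.
Solving $B^p=L$ coefficient by coefficient gives a unique root
$B=\partial+\cdots$ over $\mc W$. Write $h_n=h_{n,B}$.

\smallskip
\emph{Step 1: reduction to the densities.}
Let $v\in\mc W$ be the trace of the coefficient of $\partial^{p-2}$ in $L$,
and let $P=P_{n,B}$.
In $[P_+,L]=[L,P_-]$ the coefficient of $\partial^{p-2}$ is $p\,\partial\Res P$ plus a
commutator of matrices. Also $\tr\Res P=\tr\Res B^n$, by \eqref{eq:adj}.
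Therefore part (a) gives
$$
\{\tint h_n,v\}=p\,\partial\tr\Res B^n\,.
$$
So it suffices to find infinitely many $n\geq1$ for which the elements $\tr\Res B^n$ are
linearly independent modulo $\mb F$.

\smallskip
\emph{Step 2: specialization to constant coefficients.}
Let $\varphi:\mc V\to\mb F[t]$ be the algebra homomorphism with
$\varphi\circ\partial=0$ and $\varphi(q)=f+t^2e$.
It turns operators into Laurent series in $z^{-1}$, where $z$ stands for $\partial$,
and it respects products and residues.
Decompose $V$ into irreducible $\mf{sl}_2$-modules.
The space $U$ is spanned by the highest weight vectors $u$ of the summands of
dimension $p$. In the basis $u,fu,\dots,f^Du$ of such a summand, the matrix of
$z+f+t^2e$ is tridiagonal, with $1$'s below the diagonal, and its determinant is
$$
\chi(z,t)=\prod_{j=0}^D\big(z+(D-2j)t\big)\,.
$$
(Indeed, $f+t^2e$ has eigenvalues $\pm t$ in the two-dimensional module, and our summand
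is its $D$-th symmetric power.)
By Cramer's rule, the coefficient of $f^Du$ in $(z+f+t^2e)^{-1}u$ is $(-1)^D\chi^{-1}$.
Thus $\varphi(L)$ is the scalar $\chi$, and $\varphi(B)=\chi^{1/p}$. By homogeneity,
$$
\varphi(\tr\Res B^n)=(\dim U)\,c_n\,t^{n+1}\,,\qquad c_n=\Res_z\chi(z,1)^{n/p}\,.
$$
It remains to see that $c_n\neq0$ for infinitely many $n\geq1$.

\smallskip
\emph{Step 3: Lagrange inversion.}
Invert the series $k=\chi(z,1)^{1/p}=z+\cdots$, getting $z=k+\sum_{n\geq0}a_nk^{-n}$.
Changing the variable in the residue, we find
$c_n=\Res_k\big(k^n\frac{dz}{dk}\big)=-na_n$.
Suppose that only finitely many $a_n$ are non-zero.
If the last one had index $n\geq1$, the left side of the identity $\chi(z,1)=k^p$ would
contain the term $a_n^pk^{-np}$, which is impossible.
So $z=k+a_0$ and $\chi(z,1)=(z-a_0)^p$.
But $\chi(z,1)$ has $p\geq2$ distinct roots, a contradiction.
\end{proof}

\begin{remark}\label{rem:zero}
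The conclusion also holds for $f=0$.
Assume first that $\mf g\neq\mf{gl}_1,\mf{sp}_2$.
Write $V=U\oplus U'\oplus U''$, where $U$ and $U'$ are lines (planes for $\mf{sp}_N$)
and, in Case 3, the sum is orthogonal.
There is $a\in\mf g$ which interchanges $U$ and $U'$ and whose square is a scalar
$\kappa\neq0$ on $U\oplus U'$.
In Case 3 take $a=b-b^\dagger$, where $b:U\to U'$ is an isomorphism
(an isometry for $\mf{sp}_N$), extended by zero.
Let $T$ be the projection onto $U$. Then $L$ is monic of order $p=1$,
and Step 1 applies with $B=L$.
The specialization $\varphi(q)=ta$ gives $\varphi(L)=z-\kappa t^2z^{-1}$,
whose $n$-th power has as residue a non-zero multiple of $t^{n+1}$ for every odd $n\geq1$.
The two excluded algebras are covered by other realizations with the same trace form:
$\mf{sp}_2=\mf{sl}_2$, and $\mf{gl}_1\simeq\mf{so}_2$ for the form
$\operatorname{diag}(2,-1)$.
\end{remark}

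\section{The bi-Hamiltonian structure}\label{sec:bi}

Write the pencil of $\lambda$-brackets on $\mc W$ as
$\{\cdot\,_\lambda\,\cdot\}_0+\epsilon\{\cdot\,_\lambda\,\cdot\}_\infty$.
In this section $A$, $M$, $L$, $R$ and $\theta_Y$ are taken at $\epsilon=0$.

\begin{theorem}\label{thm:bi}
Suppose that $d=D$ and that $T=s$ satisfies \eqref{eq:T}. If $B^K=L$, then
$$
\{\tint h_{n,B},L\}_\infty=\{\tint h_{n-K,B},L\}_0\,,\qquad n\in\mb Z\,.
$$
For $n\neq0,K$ these two flows agree on the whole of $\mc W$.
The functionals $\tint h_{n,B}$, for all $n$ and all roots $B$, are in involution for
both brackets.
\end{theorem}
\begin{proof}
For $n=0$ both sides vanish, since $(P_{-K,B})_+=0$.
Let $n\neq0$ and $P=P_{n,B}$. Then $PM=P_{n-K,B}$; in Case 3 this uses $M^*=M$,
which holds because $\eta=-1$.
Equations \eqref{eq:AR} and \eqref{eq:RI}, together with $s=IJ$, give
$$
[A,R(PM)]=\Res\big(IPJA^{-1}-A^{-1}IPJ\big)=IJR(P)-R(P)IJ=[s,R(P)]\,.
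$$
Taking the coefficient of $\epsilon$ in Lemma \ref{lem:gauge}(b), we see that
$\{\tint h_{n,B},\,\cdot\,\}_\infty$ is the restriction to $\mc W$ of the evolutionary
derivation $\theta$ with $\theta(A)=[s,\nabla h_{n,B}]$.
As $s$ commutes with $\mf g_{\geq1}$, Lemma \ref{lem:grad} yields
$$
\theta(A)=-[s,R(P)]=-[A,R(P_{n-K,B})]\,.
$$
By \eqref{eq:mu} and Lemma \ref{lem:R}(a), $\theta(L)=[(P_{n-K,B})_+,L]$.
The first claim now follows from Theorem \ref{thm:main}(a), and the last from
Theorem \ref{thm:main}(b) and Lemma \ref{lem:var}.
If also $n\neq K$, then Lemma \ref{lem:grad} shows that
$\theta_{\nabla h_{n-K,B}}-\theta=\theta_Y$ for some $Y\in\mc V\otimes\mf g_{\geq1}$,
and $\theta_Y$ kills $\mc W$ by Lemma \ref{lem:gauge}(a).
\end{proof}

\end{document}
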